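# A short proof of Amitsur's conjecture for finite-dimensional associative and Lie algebras with derivations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordienko and Kochetov proved that the differential codimensions of a finite-dimensional associative or Lie algebra grow like $d^n$, up to polynomial factors, for an integer $d$, provided the acting Lie algebra is semisimple. We give a short proof by linear algebra. It treats associative and Lie algebras together, allows an arbitrary Lie algebra of derivations, and shows that $d$ is the ordinary PI-exponent. The theorem for ordinary codimensions is proved along the way.

## 1. Introduction

Let $A$ be a finite-dimensional associative or Lie algebra over a field $F$ of characteristic $0$. In both cases we write the product as $xy$ and put $\rho(x)y=xy$.

For a unital subalgebra $H\subseteq\operatorname{End}_F A$, let $P_n^H$ be the span of the multilinear maps $A^n\to A$ given by

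$$
\rho(h_1x_{\sigma(1)})\cdots\rho(h_{n-1}x_{\sigma(n-1)})\,h_nx_{\sigma(n)},\qquad h_j\in H,\ \sigma\in S_n. \tag{1}
$$

By associativity or the Jacobi identity, $P_n^H$ also contains the products with any other bracketing. So it is the space of multilinear $H$-polynomials modulo the $H$-identities of $A$, and $c_n^H=\dim P_n^H$ is the $n$th *$H$-codimension*.

For $H=F$ we get the ordinary codimensions $c_n=\dim P_n$. If a Lie algebra $\mathfrak g$ acts by derivations and $H$ is the image of $U(\mathfrak g)$, we get the differential codimensions $c_n^{U(\mathfrak g)}$.

**Theorem 1.** *Let $A$ be non-nilpotent. There is an integer $d\ge1$, depending only on $A$, with the following property. For every Lie algebra $\mathfrak g$ acting on $A$ by derivations, there are $C_1,C_2>0$ and $r_1,r_2\in\mathbb R$ such that*

$$
C_1n^{r_1}d^n\le c_n\le c_n^{U(\mathfrak g)}\le C_2n^{r_2}d^n\qquad\text{for all }n\ge1 .
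$$

### Previous results

The ordinary case is due to Giambruno and Zaicev [GZ] for associative algebras and to Zaicev [Z] for Lie algebras.

For finite-dimensional semisimple $\mathfrak g$, the bounds on $c_n^{U(\mathfrak g)}$ are the main theorem of Gordienko and Kochetov [GK, Theorem 7]. They also showed that the differential and ordinary exponents agree when $A$ is associative [GK, Theorem 15]. Their proof integrates $\mathfrak g$ to an algebraic group, uses invariant Wedderburn–Mal'cev and Levi decompositions, and then applies the main theorems of [G1, G2].

For associative $A$ and arbitrary $\mathfrak g$, the bounds were later proved by Gordienko [G3] and the equality of exponents by Rizzo [Ri]. For Lie algebras, Gordienko [G4] proved the equality of exponents when suitable invariant decompositions exist, in particular for semisimple $\mathfrak g$. He also proved the bounds for arbitrary $\mathfrak g$ when the solvable radical of $A$ is nilpotent.

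These proofs go through $S_n$-cocharacters. They bound multiplicities, build highly alternating non-identities from central polynomials, and estimate dimensions of irreducible $S_n$-modules. The associative and Lie cases are treated separately.

### What is new

The main contribution is the proof in §§2–3. It uses no cocharacters, central polynomials, algebraic groups, Levi decompositions or invariant decompositions, and it quotes no result of PI-theory. It needs only three textbook facts, over an algebraically closed field of characteristic $0$.

* **(W)** (Wedderburn.) A finite-dimensional associative algebra is a direct sum of subspaces $B_1\oplus\dots\oplus B_q\oplus J$. Here $J$ is the radical, which is a nilpotent ideal, and the $B_i$ are subalgebras isomorphic to full matrix algebras, with $B_iB_j=0$ for $i\ne j$.
* **(C)** (Cartan's criterion [Hu, §4.3].) A Lie algebra of matrices on which $\operatorname{tr}(uv)$ vanishes identically is solvable.
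* **(L)** (A corollary of Lie's theorem [Hu, §19.1].) A solvable ideal of an irreducible Lie algebra of matrices consists of scalars.

To my knowledge, Theorem 1 is also a new statement for general Lie algebras $A$ with arbitrary $\mathfrak g$. Section 4, which is not needed for Theorem 1, extends the proof to all generalized actions that preserve the radical. This covers the group actions and gradings of [GK].

Some ingredients are borrowed. Absorbing traces into alternating expressions, together with the use of a nondegenerate trace form, is Razmyslov's idea [Ra]. Here it is applied to an ordinary determinant, so no alternating polynomial has to be constructed. The maximal choice of radical factors in Lemma 5 is used in [G3] and in [G5], which follows the outline of [Z]. Lemma 3 is an elementary weak form of an estimate of Regev [Re].

## 2. The integer $d$ and the upper bound

Extending scalars does not change the dimension of a span of multilinear maps, so we assume that $F$ is algebraically closed. Splitting off the first factor of (1) gives

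$$
c_{n+1}^H\le (n+1)(\dim H)\,c_n^H . \tag{2}
$$

Let $E\subseteq\operatorname{End}_FA$ be the associative algebra generated by $1$ and $\rho(A)$. By (W),

$$
E=B_1\oplus\dots\oplus B_q\oplus J,\qquad J^p=0 .
$$

Let $\pi_i\colon E\to B_i$ be the projections. They are algebra homomorphisms, and we regard them as matrix representations of $E$. Put $\rho_i=\pi_i\rho$. Then $B_i$ is generated by its unit and $\rho_i(A)$.

Call $I\subseteq\{1,\dots,q\}$ *linked* if it is empty or its elements can be listed as $i_1,\dots,i_r$ so that

$$
B_{i_1}EB_{i_2}E\cdots EB_{i_r}\ne0 .
$$

Define

$$
K_I=\bigcap_{i\in I}\ker\rho_i,\qquad d=\max_{I\text{ linked}}\dim A/K_I ,
$$

where $K_\varnothing=A$.

**Lemma 1.** *Every derivation $\delta$ of $A$ preserves each $\ker\rho_i$.*

*Proof.* Put $D(u)=\delta u-u\delta$. Then $D(\rho(x))=\rho(\delta x)$, so $D$ is a derivation of $E$. It suffices to show that $D$ preserves $\ker\pi_i=J+\sum_{j\ne i}B_j$.

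For $j\ne i$ we have $D(B_j)=D(B_jB_j)\subseteq EB_jE\subseteq\ker\pi_i$.

The set $\{u\in E:\operatorname{tr}(uE)=0\}$ is an ideal containing $J$. Its elements are nilpotent, since all their positive powers have trace $0$. So it equals $J$. Now $\operatorname{tr}(D(u)v)=-\operatorname{tr}(uD(v))$ gives $D(J)\subseteq J$. ∎

**Proof of the upper bound.** Let $H$ be the image of $U(\mathfrak g)$, and let $n>p$. Write $\rho=\rho_1+\dots+\rho_q+\eta$, where $\eta$ takes values in $J$, and expand (1).

In a nonzero term, at most $p-1$ factors involve $\eta$, and the set $I$ of indices of the $\rho_i$ that occur is linked. By Lemma 1, for $i\in I$ and $h\in H$, the factor $\rho_i(hx)$ depends only on $x$ modulo $K_I$. Hence there is a set $S$ of $p$ arguments, including $x_{\sigma(n)}$, such that the term depends on each remaining argument only modulo $K_I$.

For fixed $I$ and $S$, the multilinear maps $A^n\to A$ with this property form a space of dimension at most $(\dim A)^{p+1}d^{\,n-p}$. Therefore

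$$
c_n\le c_n^H\le 2^q\,n^p\,(\dim A)^{p+1}d^{\,n-p}\qquad(n>p).
$$

If $d=0$, then $c_{p+1}=0$ and $A$ is nilpotent. So $d\ge1$, and enlarging the constant covers $n\le p$. ∎

## 3. The lower bound

This section concerns ordinary codimensions only. Fix a linked set $I$ with $\dim A/K_I=d$. Renumber so that $I=\{1,\dots,r\}$ and $B_1EB_2\cdots EB_r\ne0$.

Lemmas 2 and 3 give about $d^n$ independent products of traces. Lemma 4 rewrites any product of traces in terms of products of a *fixed* number of matrix entries. Lemma 5 realizes these by monomials, at the cost of a fixed number of extra variables.

**Lemma 2.** *Some linear combination $\beta$ of the forms $\beta_i(x,y)=\operatorname{tr}(\rho_i(x)\rho_i(y))$, $i\in I$, has rank $d$.*

*Proof.* Choose a combination $\beta$ of maximal rank, and let $K\supseteq K_I$ be its kernel. Since $\beta$ is symmetric and $\beta(xx',y)=\beta(x,x'y)$, the space $K$ is an ideal.

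Let $a_1,\dots,a_s$ be a basis of a complement to $K$. Take $x,y\in K$ and $i\in I$. By maximality, the minor of $\beta+\lambda\beta_i$ with rows $a_1,\dots,a_s,x$ and columns $a_1,\dots,a_s,y$ vanishes for all $\lambda\in F$. Its coefficient of $\lambda$ is $\beta_i(x,y)\det(\beta(a_\mu,a_\nu))$, and this determinant is nonzero. So the trace form vanishes on $\rho_i(K)$.

If $A$ is associative, $\rho_i(K)$ is therefore a proper ideal of the simple algebra $B_i$, hence zero. If $A$ is a Lie algebra, $\rho_i(K)$ consists of scalars by (C) and (L), and $\operatorname{tr}(u^2)=0$ forces these scalars to be zero. In both cases $K=K_I$. ∎

**Lemma 3.** *Let $\beta$ be a symmetric bilinear form of rank $d\ge 1$. Then the $2m$-linear forms*

$$
f_\sigma=\prod_{j=1}^m\beta(x_j,y_{\sigma(j)}),\qquad\sigma\in S_m,
$$

*span a space of dimension at least $d^{2m}/(m+1)^{d^2}$.*

*Proof.* Evaluate the $f_\sigma$ on all $2m$-tuples drawn from $d$ orthonormal vectors. This gives vectors of zeros and ones, whose rank is the same over $F$ as over $\mathbb R$. Their real Gram matrix is
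$$G_{\sigma\tau}=d^{\operatorname{cyc}(\sigma^{-1}\tau)},$$
where $\operatorname{cyc}$ counts cycles.

Apply the Cauchy–Schwarz inequality to the nonzero eigenvalues of $G$, and use $\sum_\sigma\lambda^{\operatorname{cyc}\sigma}=\lambda(\lambda+1)\cdots(\lambda+m-1)$. This gives

$$
\operatorname{rank}G\ge\frac{(\operatorname{tr}G)^2}{\operatorname{tr}(G^2)}
=\frac{(m!\,d^m)^2}{m!\,d^2(d^2+1)\cdots(d^2+m-1)}
=\frac{d^{2m}}{\binom{m+d^2-1}{m}}
\ge\frac{d^{2m}}{(m+1)^{d^2}} .
$$

∎

An *entry* of a matrix representation $\pi$ of $E$ is a functional $u\mapsto\pi(u)_{\mu\nu}$.

**Lemma 4.** *Fix finitely many unital matrix representations of $E$, of total dimension $k$. There is a $k$-linear form $\Delta$ on $E$ with the following properties.*

1. *$\Delta(u_1,\dots,u_k)$ is a linear combination of products $\varphi_1(u_1)\cdots\varphi_k(u_k)$, where the $\varphi_s$ are entries of these representations.*
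2. *For every $m\ge0$ and every choice of $\pi^{(1)},\dots,\pi^{(m)}$ among these representations, the function $\prod_{j=1}^m\operatorname{tr}\pi^{(j)}(g_j)$ of $g_1,\dots,g_m\in E$ is a sum of functions $\Delta(w_1,\dots,w_k)$. Here the $w_s$ are possibly empty words which together contain each $g_j$ exactly once.*

*Proof.* For one representation $\pi$ of dimension $l$, let $\Delta_\pi(u_1,\dots,u_l)=\det U$, where the $s$th column of $U$ is the $s$th column of $\pi(u_s)$. Then $\Delta_\pi(1,\dots,1)=1$. Comparing coefficients of $\lambda$ in
$$\det(1+\lambda\pi(g))\det U=\det(U+\lambda\pi(g)U)$$
gives

$$
\operatorname{tr}\pi(g)\cdot\Delta_\pi(u_1,\dots,u_l)=\sum_{s=1}^l\Delta_\pi(u_1,\dots,gu_s,\dots,u_l).
$$

Let $\Delta$ be the product of the $\Delta_\pi$, in disjoint sets of variables. Start from $1=\Delta(1,\dots,1)$ and multiply by the traces one at a time. ∎

**Lemma 5.** *There is a nonzero $z\in E$ with the following property. For any entries $\varphi_1,\dots,\varphi_k$ of $\pi_1,\dots,\pi_r$, there are $\tau\in S_k$ and $b_0,\dots,b_k\in E$ such that*

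$$
\varphi_1(u_1)\cdots\varphi_k(u_k)\,z=b_0u_{\tau(1)}b_1\cdots u_{\tau(k)}b_k\qquad\text{for all }u_1,\dots,u_k\in E .
$$

*Proof.* Let $e^i_{\mu\nu}$ be the matrix units of $B_i$, and put $e_i=e^i_{11}$. Since $B_i=B_ie_iB_i$ and $B_1E\cdots EB_r\neq0$, there is a nonzero product

$$
z=e_1v_1\,e_2v_2\cdots e_rv_r,\qquad v_i\in J^{p_i},
$$

where $J^0=E$. As $J$ is nilpotent, we can choose it with $p_1+\dots+p_r$ maximal.

For $g\in E$ we have $e_ige_i\in\pi_i(g)_{11}e_i+e_iJ$. By maximality, replacing one or more of the $e_i$ in $z$ by elements of $e_iJ$ gives zero. Hence, for all $g_1,\dots,g_r\in E$,

$$
(e_1g_1e_1)v_1\cdots(e_rg_re_r)v_r=\pi_1(g_1)_{11}\cdots\pi_r(g_r)_{11}\,z. \tag{3}
$$

If $\varphi_s$ is the $(\mu,\nu)$ entry of $\pi_i$, then $\pi_i(e^i_{1\mu}u_se^i_{\nu1})=\varphi_s(u_s)e_i$. Let $g_i$ be the product of these elements $e^i_{1\mu}u_se^i_{\nu1}$ over all $s$ for which $\varphi_s$ belongs to $\pi_i$, with $g_i=1$ if there are none. Then (3) is the required identity. ∎

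**Proof of the lower bound.** Take $\beta$ from Lemma 2, $\Delta$ from Lemma 4 applied to $\pi_1,\dots,\pi_r$, and $z$ from Lemma 5. Choose $a_0\in A$ with $za_0\ne0$. By Lemmas 4(1) and 5,

$$
\Delta(u_1,\dots,u_k)\,za_0=\sum_{t=1}^T\alpha_t\,b_{t0}u_{\tau_t(1)}b_{t1}\cdots u_{\tau_t(k)}b_{tk}\,a_0,\qquad\alpha_t\in F. \tag{4}
$$

After expanding, we may assume that each $b_{ts}$ is a possibly empty product of operators $\rho(a)$ with $a\in A$. Let $\ell_t\ge1$ be the number of elements of $A$ that occur in the $t$th summand, counted with repetitions and including $a_0$. Put $\ell=\max_t\ell_t$. All these data are independent of $n$.

Now let $n\ge1$ and $m=\lfloor n/2\rfloor$. The value $\beta(x,y)$ is a linear combination of the traces $\operatorname{tr}\pi_i(\rho(x)\rho(y))$. So by Lemma 4(2), each $f_\sigma$ is a linear combination of functions $\Delta(w_1,\dots,w_k)$, where the words $w_s$ together contain each of $\rho(x_1),\dots,\rho(x_m),\rho(y_1),\dots,\rho(y_m)$ exactly once.

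Substitute such words in (4). The $t$th summand becomes an element of $P_{2m+\ell_t}$ whose last $\ell_t$ arguments have been given fixed values. These values depend only on $t$, and fixing arguments is a linear operation. So for each $t$, all the resulting functions lie in one space of dimension at most $c_{2m+\ell_t}$.

The sum of these $T$ spaces contains every $f_\sigma\cdot za_0$. Since $n\le2m+\ell_t\le n+\ell$, Lemma 3 and (2) give

$$
\frac{d^{\,n-1}}{(n+1)^{d^2}}\le\frac{d^{2m}}{(m+1)^{d^2}}\le\sum_{t=1}^Tc_{2m+\ell_t}\le T(n+\ell)^\ell\,c_n .
$$

This is the lower bound, for every $n\ge1$. Theorem 1 is proved. ∎

## 4. Other actions

Let $R$ be the Jacobson radical of $A$ in the associative case and the solvable radical in the Lie case. A unital subalgebra $H\subseteq\operatorname{End}_FA$ is a *generalized action* if, for every $h\in H$, the map $(x,y)\mapsto h(xy)$ lies in $P_2^H$. By induction, $P_n^H$ then contains every multilinear expression in $n$ variables built from products and operators in $H$.

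**Theorem 2.** *Let $A$ be non-nilpotent, and let $H$ be a generalized action with $HR\subseteq R$. Then there are an integer $d_H\ge1$ and constants $C_1,C_2>0$, $r_1,r_2\in\mathbb R$ such that*
$$C_1n^{r_1}d_H^n\le c_n^H\le C_2n^{r_2}d_H^n\qquad\text{for all }n\ge1 .$$

For associative $A$, this was proved in [G3] assuming that $A/R$ is a direct sum of $H$-simple algebras. For Lie algebras, earlier results assume invariant decompositions [G2], a nilpotent radical [G4], or semisimplicity [J]. The hypothesis $HR\subseteq R$ cannot simply be dropped: [J] gives an example with exponent $2+2\sqrt2$.

*Proof.* In characteristic $0$ the radical commutes with extension of scalars, so we again take $F$ algebraically closed. Replace $K_I$ by

$$
K_I^H=\{x\in A:\rho_i(hx)=0\text{ for all }i\in I,\ h\in H\},
$$

which is an ideal because $H$ is a generalized action. Put $d_H=\max\dim A/K_I^H$ over linked $I$. The proof of the upper bound is unchanged, with the definition of $K_I^H$ in place of Lemma 1.

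For the lower bound, fix a linked $I$ attaining the maximum. Put $Q=A/K_I^H$, which is both an algebra and an $E$-module. Two changes to §3 are needed.

*The form.* On $Q$ define

$$
\kappa(x,y)=\operatorname{tr}_Q(\rho(x)\rho(y)),\qquad\chi_{i,h}(x)=\operatorname{tr}\rho_i(hx)\quad(i\in I,\ h\in H).
$$

If $A$ is associative, then $\rho_i(R)$ is a nilpotent ideal of $B_i$, hence zero. So $R\subseteq K_I^H$, the algebra $Q$ is semisimple, and $\beta=\kappa$ has rank $d_H$.

If $A$ is a Lie algebra, let $Z$ be the image of $R$ in $Q$. For $x\in R$, each $\rho_i(hx)$ is scalar by (L), so the $\chi_{i,h}$ separate the points of $Z$. They vanish on $Q^2$, because $HA^2\subseteq A^2$ and commutators have trace zero. Thus $Z\cap Q^2=0$.

Since $Q/Z$ is semisimple, it follows that $Q=Q^2\oplus Z$, with $Q^2$ semisimple and $Z$ central. The Killing form $\kappa$ therefore has kernel $Z$. Choose $\chi_1,\dots,\chi_s$ among the $\chi_{i,h}$ that restrict to a basis of $Z^*$. Then $\beta=\kappa+\sum_j\chi_j\otimes\chi_j$ has rank $d_H$.

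*The entries.* Apply Lemma 4 to the $\pi_i$, $i\in I$, together with the module $Q$. Each $f_\sigma$ is then a combination of functions $\Delta(w_1,\dots,w_k)$, where the $w_s$ are words in operators $\rho(hx_j)$ and $\rho(hy_j)$, and each variable occurs once.

By the definition of $K_I^H$, the space $Q^*$ is spanned by the functionals $x\mapsto\varphi(\rho(hx))$, where $h\in H$ and $\varphi$ is an entry of some $\pi_i$ with $i\in I$. So every entry of the module $Q$ is a combination of functionals
$$u\mapsto\varphi\bigl(\rho(h(ua))\bigr),\qquad a\in A.$$
Lemma 5 therefore yields (4), except that some factors $u_s$ are replaced by $\rho(h(u_sa))$, with $h$ and $a$ depending only on $s$ and $t$.

Count these elements $a$ in $\ell_t$ as well. After the words are substituted, the $t$th summand is an element of $P^H_{2m+\ell_t}$ with $\ell_t$ arguments fixed. Lemma 3 and (2) finish the proof as before. ∎

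The other forms of Amitsur's conjecture in [GK], and the accompanying statements about exponents, now follow.

**Groups** [GK, Theorems 9, 11, 16]. The span of any group of automorphisms and anti-automorphisms is a generalized action preserving $R$, so Theorem 2 applies. A connected algebraic group has no proper closed subgroup of finite index. If it acts rationally, it therefore acts by automorphisms, and its conjugation action on $E$ fixes each of the finitely many maximal ideals $\ker\pi_i$. In that case $K_I^H=K_I$ and $d_H=d$.

**Gradings** [GK, Theorem 13]. Let an associative algebra $A$ be graded by a group. The projections onto the homogeneous components span a generalized action $H$, and $c_n^H$ is the graded codimension. The radical $R$ is the kernel of the form $\operatorname{tr}(\rho(x)\rho(y))$. This form pairs only components of mutually inverse degrees, so $R$ is graded and Theorem 2 applies.

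**The associative formula** [GK, Theorem 6]. Write $A=S_1\oplus\dots\oplus S_s\oplus R$ by (W). We may take $B_i=\rho(S_i)$, with at most one further block, for which $\rho_i=0$ and which can be ignored. A nonempty set $I$ is then linked exactly when $S_{i_1}RS_{i_2}\cdots RS_{i_r}\ne0$ for some ordering of $I$, and $A/K_I\cong\bigoplus_{i\in I}S_i$. So $d$ is given by the formula of [GZ].

If $\bigoplus_iS_i$ is a direct sum of $H$-invariant $H$-simple ideals, then $A/K_I^H$ is isomorphic to the sum of those ideals that contain some $S_i$ with $i\in I$. This gives the formula of [GK] for $d_H$.

**Direct sums** [GK, Theorems 8, 10, 12, 14]. If $A$ is a direct sum of $H$-invariant ideals $A_j$, then restricting multilinear maps to the summands gives
$$\max_jc_n^H(A_j)\le c_n^H(A)\le\sum_jc_n^H(A_j).$$
So the exponent of $A$ is the largest of the exponents of the $A_j$.
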